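\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calq}{\mathcal Q}
\newcommand{\Emb}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\BDD}{BDD}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Counting in sparse hypergraphs with bounded codegrees]{Counting linear hypergraphs in sparse hypergraphs with bounded codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohayakawa, Mota, Schacht and Taraz counted linear connector-free hypergraphs in sparse $3$-uniform hypergraphs that have bounded codegrees, have well distributed edges and lie inside a strongly jumbled host. We show that the host is not needed. Our theorem holds in every uniformity, assumes the correct density only on large vertex sets, and for uniformity at least three covers essentially all densities that the codegree condition permits. We also show that, with a slightly more jumbled host and at higher densities, every linear hypergraph can be counted.
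\end{abstract}

\maketitle

\section{Introduction}

An $\ell$-uniform hypergraph, or \emph{$\ell$-graph}, $G=(V,E)$ on $n$ vertices has property $\calq(\eta,\delta,q)$ if each $U\subset V$ with $|U|\ge\eta n$ spans $(1\pm\delta)q\binom{|U|}{\ell}$ edges. R\"odl~\cite{Ro} proved that, for large graphs of constant density $0<q<1$, this property forces any given graph to appear as an induced subgraph. Here $\eta<1$ is arbitrary and only $\delta$ has to be small. Kohayakawa, Mota, Schacht and Taraz~\cite{KMST2} found a counting version for sparse $3$-graphs. We give the notions it uses for general $\ell$.

For $S\in\binom V{\ell-1}$ let $N_G(S)=\{y\colon S\cup\{y\}\in E\}$. For $X\subset\binom V{\ell-1}$ and $Y\subset V$ let $e_G(X,Y)=\sum_{S\in X}|N_G(S)\cap Y|$, so that edges are counted with multiplicity. The $\ell$-graph $G$ is \emph{$(p,\beta)$-jumbled} if $\big|e_G(X,Y)-p|X||Y|\big|\le\beta\sqrt{|X||Y|}$ for all $X$ and $Y$. It has property $\calq'(\eta,\delta,q)$ if $e_G(X,Y)=(1\pm\delta)q|X||Y|$ whenever $|X|\ge\eta\binom n{\ell-1}$ and $|Y|\ge\eta n$.

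\begin{property}[Boundedness]
An $n$-vertex $\ell$-graph $G$ satisfies $\BDD(d,C,q)$ if $|N_G(S_1)\cap\dots\cap N_G(S_r)|\le Cnq^r$ for all $1\le r\le d$ and all distinct $S_1,\dots,S_r\in\binom V{\ell-1}$.
\end{property}

An $\ell$-graph $H$ is \emph{linear} if no two of its edges share two vertices. Write $N_H(v)$ for the set of vertices other than $v$ that lie in an edge with $v$. An edge of a linear $\ell$-graph is a \emph{connector} if it is contained in some $N_H(v)$. Finally, $\Emb(H,G)$ is the set of injections $V(H)\to V(G)$ that map edges to edges.

\begin{theorem}[\cite{KMST2}]\label{thm:old}
Given $k\ge4$, $C>1$ and $\eps,\alpha,\eta\in(0,1)$, there are $\delta,\gamma>0$ with the following property. Let $n^{-1/k}\ll p=o(1)$ and $\alpha p\le q\le p$, and let $n$ be large. Let $G$ be a $3$-graph with $n$ vertices and $q\binom n3$ edges that satisfies $\calq'(\eta,\delta,q)$ and $\BDD(k,C,q)$ and is a spanning subhypergraph of a $(p,\gamma p^2n^{3/2})$-jumbled $3$-graph. Then every linear connector-free $3$-graph $H$ on $k$ vertices satisfies
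\begin{equation}\label{eq:count}
\big||\Emb(H,G)|-n^kq^{|E(H)|}\big|<\eps n^kq^{|E(H)|}.
\end{equation}
\end{theorem}

The extension to $\ell>3$ is left open in~\cite{KMST2}. We prove it, and we show that \emph{the jumbled host can be omitted altogether}. We also weaken $\calq'$ to R\"odl's vertex condition $\calq$, replace $k$ by the maximum degree of $H$ in the hypotheses, and allow some connectors (Theorem~\ref{thm:main}). A second result allows all connectors, at the price of keeping a host (Theorem~\ref{thm:host}).

The closest earlier results without a host are those of Kohayakawa, R\"odl and Sissokho~\cite{KRS} for graphs and of~\cite{KMST1} for hypergraphs. Both assume, besides boundedness, that almost all degrees and codegrees are asymptotically correct, and the role of the host in~\cite{KMST2} is to deduce this from discrepancy. Counting results that need neither a host nor correct codegrees are known for longer cycles and certain other graphs of girth at least five; see~\cite{BR,CG,CFSZ}. Conlon, Fox and Zhao~\cite{CFZ} count arbitrary graphs without assuming boundedness, in hosts whose jumbledness depends on the graph being counted.

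Section~\ref{sec:main} states our results and outlines the argument. The lemmas are proved in Section~\ref{sec:lemmas} and combined in Section~\ref{sec:proof}. Section~\ref{sec:concluding} discusses limitations and what remains open.

\section{Main results}\label{sec:main}

\begin{definition}
A linear $\ell$-graph $H$ is \emph{reducible} if its edges can be listed as $e_1,\dots,e_m$, and vertices $v_i\in e_i$ can be chosen, so that $e_j\not\subset N_H(v_i)$ whenever $j>i$.
\end{definition}

Every linear $\ell$-graph with at most one connector is reducible: list the connector first. A graph is reducible exactly when it is triangle-free.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$ and $d\ge2$, or let $\ell=2$ and $d\ge4$. Let $H$ be a reducible linear $\ell$-graph with $k$ vertices and maximum degree at most $d$. For all $\eps,\eta\in(0,1)$ and $C>1$ there is $\delta>0$ such that the following holds.

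If $0<q\le1$ and $q^dn\ge1/\delta$, then~\eqref{eq:count} holds for every $n$-vertex $\ell$-graph $G$ that satisfies $\calq(\eta,\delta,q)$ and $\BDD(d,C,q)$.
\end{theorem}

As soon as $G$ has a vertex of degree at least $d$, property $\BDD(d,C,q)$ forces $q^dn\ge1/C$. So, up to a constant factor, the theorem covers all densities at which its hypotheses can be met.

Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}. Indeed, fix $\eta'\in(\sqrt\eta,1)$. Taking $X=\binom U{\ell-1}$ and $Y=U$ shows that $\calq'(\eta,\delta,q)$ implies $\calq(\eta',2\delta,q)$ for large $n$, and we may take $d=k$.

In our second result $H$ is an arbitrary linear hypergraph, and the exponent of $p$ in the jumbledness condition does not depend on $H$.

\begin{theorem}\label{thm:host}
Let $\ell,d\ge2$ and $\zeta>0$, and let $H$ be a linear $\ell$-graph with $k$ vertices and maximum degree at most $d$. There is $D=D(k,d,\zeta)$ such that for all $\eps,\alpha,\eta\in(0,1)$ and $C>1$ there is $\delta>0$ for which the following holds.

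Let $\alpha p\le q\le p\le1$ and $q^Dn\ge1/\delta$. Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\Gamma$ is an $n$-vertex $(p,\delta p^{2+\zeta}n^{\ell/2})$-jumbled $\ell$-graph, and
\item $G$ is a spanning subhypergraph of $\Gamma$ satisfying $\calq(\eta,\delta,q)$ and $\BDD(2d,C,q)$.
\end{enumerate}
Then~\eqref{eq:count} holds.
\end{theorem}

The proofs go as follows. We view the normalised edge indicator of $G$ as a kernel between $(\ell-1)$-tuples and vertices. Boundedness implies at once that the fourth powers of its singular values have a bounded sum. The main new point, Lemma~\ref{lem:tail}, is that the small singular values contribute almost nothing to this sum. We prove this by studying pointwise powers of the codegree kernel, an idea that goes back to Welch~\cite{We} and is also used by Alon~\cite{Al}. The large singular values define a bounded function. We substitute such functions for $G$ one edge of $H$ at a time, in the spirit of the densification method of~\cite{CFZ}, and finish with the dense counting argument for linear hypergraphs (see~\cite{KNRS}). Schatten norms were used for sparse counting lemmas by Pascadi~\cite{Pa}.

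\section{Main lemmas}\label{sec:lemmas}

Throughout this section $G$ is an $\ell$-graph on a set $V$ of $n\ge\ell$ vertices that satisfies $\BDD(2,C,q)$. We assume that $\delta\le1/2$ and
\begin{equation}\label{eq:range}
q^2n\ge1\qquad\text{and}\qquad q^4n^{\ell-1}\ge1,
\end{equation}
as we may in both theorems. Implied constants depend only on $\ell,d,k,C,\eta,\alpha,\zeta$. Finite sets carry the uniform probability measure unless another measure is specified.

Define $\psi\colon V^\ell\to\R$ to be $1/q$ on tuples whose entries form an edge of $G$, and $0$ elsewhere. Put
\[
f=\psi-1\qquad\text{and}\qquad\nu=\psi+1,
\]
so that $|f|\le\nu$ and $1\le\nu\le2/q$. We identify $V^\ell$ with $V^{\ell-1}\times V$. If $G$ satisfies $\BDD(r,C,q)$ and no two of $x_1,\dots,x_r\in V^{\ell-1}$ are permutations of each other, then expanding the product gives
\begin{equation}\label{eq:bdd}
\E_y\,\nu(x_1,y)\cdots\nu(x_r,y)\le2^rC.
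\end{equation}
This yields a weighted form of the extension lemmas of~\cite{KMST1,KRS}.

\begin{lemma}\label{lem:ext}
Let $J$ be an $\ell$-graph, not necessarily linear, and let $R\subset V(J)$ contain no edge. Suppose that $V(J)$ is ordered, starting with $R$, so that each vertex is the last vertex of at most $r$ edges, and that $G$ satisfies $\BDD(r,C,q)$. Then for every injection $\phi_0\colon R\to V$,
\[
\sum_\phi\prod_{e\in E(J)}\nu(\phi(e))\le(2^rCn)^{|V(J)\setminus R|},
\]
where $\phi$ runs over the injections $V(J)\to V$ that extend $\phi_0$.
\end{lemma}

\begin{proof}
Sum over the images of the vertices outside $R$ in reverse order, using~\eqref{eq:bdd} each time.
\end{proof}

We also need some notation for kernels. Let $X$ and $Y$ be finite sets with positive weights, and regard $w\colon X\times Y\to\R$ as an integral operator $L^2(Y)\to L^2(X)$. It has a singular value decomposition $w(x,y)=\sum_i\lambda_ia_i(x)b_i(y)$, with $\lambda_1\ge\lambda_2\ge\dots>0$ and orthonormal systems $(a_i)$ and $(b_i)$. Put
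\begin{align*}
K_w(x,x')&=\int_Yw(x,y)w(x',y)=\sum_i\lambda_i^2a_i(x)a_i(x'),\\
L_w(y,y')&=\int_Xw(x,y)w(x,y')=\sum_i\lambda_i^2b_i(y)b_i(y').
\end{align*}
We write $\|w\|_r$ for the $L^r$-norm and $\|w\|_{S_r}=(\sum_i\lambda_i^r)^{1/r}$ for the Schatten norm. Powers and products of kernels are pointwise, except inside traces and Schatten norms, where juxtaposition means composition of operators.

We use two standard facts (see~\cite{Bh}). Schatten norms satisfy H\"older's inequality. Also, a pointwise product of positive semidefinite kernels is positive semidefinite, and so has nonnegative integral.

\subsection{Property \texorpdfstring{$\calq$}{Q} implies small discrepancy}

For $w\colon V^\ell\to\R$ let $\|w\|_\square$ be the maximum of $|\E\,w(x_1,\dots,x_\ell)u_1(x_1)\cdots u_\ell(x_\ell)|$ over all $u_1,\dots,u_\ell\colon V\to[-1,1]$.

\begin{lemma}\label{lem:cut}
If $G$ satisfies $\calq(\eta,\delta,q)$, then $\|f\|_\square=O(\delta+1/n)$.
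\end{lemma}

\begin{proof}
Let $\Lambda(u_1,\dots,u_\ell)=n^{-\ell}\sum f(x_1,\dots,x_\ell)\prod_iu_i(x_i)$, summed over tuples with distinct entries. The omitted tuples contribute $O(1/n)$, so it suffices to bound this symmetric multilinear form. Write $\Lambda(u)=\Lambda(u,\dots,u)$. We have $|\Lambda(1_U)|\le\delta$ if $|U|\ge\eta n$, and $\Lambda(1_U)=O(1)$ for every $U$.

Given $u\colon V\to[(1+\eta)/2,1]$, form $U$ by including each vertex $y$ independently with probability $u(y)$. Then $\Lambda(u)=\E\Lambda(1_U)$. By Chebyshev's inequality, $|U|<\eta n$ has probability $O(1/n)$. Hence $\Lambda(u)=O(\delta+1/n)$.

Now let $u_1,\dots,u_\ell\colon V\to[-1,1]$ and $c=(1-\eta)/(4\ell)$. For $\omega\in\{\pm1\}^\ell$ the function $u_\omega=(3+\eta)/4+c\sum_i\omega_iu_i$ takes values in $[(1+\eta)/2,1]$. The lemma follows from the polarisation identity
\[
\ell!\,c^\ell\Lambda(u_1,\dots,u_\ell)=\E_\omega\,\omega_1\cdots\omega_\ell\,\Lambda(u_\omega).\qedhere
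\]
\end{proof}

\subsection{Boundedness implies a small spectral tail}

In this subsection all implied constants depend only on $\ell$ and $C$. Put $A=4C$. Every $w\colon V^{\ell-1}\times V\to\R$ with $|w|\le\nu$ satisfies
\begin{equation}\label{eq:gram}
\begin{aligned}
|K_w(x,x')|&\le A&&\text{unless $x'$ is a permutation of $x$},\\
|L_w(y,y')|&\le A&&\text{unless $y'=y$},\\
|K_w|,\ |L_w|&\le A/q&&\text{everywhere}.
\end{aligned}
\end{equation}
These bounds follow from~\eqref{eq:bdd} and $\nu\le2/q$. For $L_w$, fix $\ell-2$ entries of $x$ and use the symmetry of $\nu$. By~\eqref{eq:range}, for each $x$ the proportion of tuples $x'$ that are permutations of $x$ is at most $(\ell-1)!\,q^4$.

Let $f=\sum_i\lambda_ia_i(x)b_i(y)$ be the singular value decomposition of $f$, and write $\mu_i=\lambda_i^2$, $K=K_f$ and $L=L_f$. Note that $\sum_i\mu_i^2a_i(x)^2=\E_{x'}K(x,x')^2$, and similarly for $L$. So~\eqref{eq:range} and~\eqref{eq:gram} give a constant $B=O(1)$ such that, for all $x$ and $y$,
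\begin{equation}\label{eq:basic}
\sum_i\mu_i\le\frac Aq,\qquad
\sum_i\mu_i^2a_i(x)^2\le B,\qquad
\sum_i\mu_i^2b_i(y)^2\le B,\qquad
\E K^4\le B.
\end{equation}
In particular $\sum_i\mu_i^2\le B$. For $0<\tau\le1$ define
\[
f_\tau(x,y)=\sum_{\mu_i>\tau}\lambda_ia_i(x)b_i(y)
\qquad\text{and}\qquad
\sigma(\tau)=\sum_{\mu_i\le\tau}\mu_i^2=\|f-f_\tau\|_{S_4}^4.
\]

\begin{lemma}\label{lem:head}
We have $\|f_\tau\|_\infty=O(\tau^{-2})$ and $\|f_\tau\|_\square=O(\tau^{-2}\|f\|_\square)$.
\end{lemma}

\begin{proof}
Let $\Pi(y,y')=\sum_{\mu_i>\tau}b_i(y)b_i(y')$. By~\eqref{eq:basic} and Cauchy--Schwarz, $|\Pi|\le B\tau^{-2}$. Both claims follow from $f_\tau(x,y)=\E_{y'}f(x,y')\Pi(y',y)$, the first because $\E_{y'}|f(x,y')|\le2C$.
\end{proof}

The next lemma takes over the role of the host. It makes no discrepancy assumption.

\begin{lemma}\label{lem:tail}
For every $\xi>0$ there is $\tau\in(0,1]$, depending only on $\xi$, $\ell$ and $C$, such that $\sigma(\tau)\le\xi$ whenever $q^2n\ge1/\tau$.
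\end{lemma}

We treat separately the $\mu_i$ that exceed a small power of $q$ and those that do not.

\begin{lemma}\label{lem:welch}
For every integer $j\ge1$ and every $\tau\in(0,1]$ we have
\[
\sigma(\tau)\le\sigma(q^{1/j})+O(1/j+\tau).
\]
\end{lemma}

\begin{proof}
Let $I=\{i\colon q^{1/j}<\mu_i\le\tau\}$ and $\theta=\sum_{i\in I}\mu_i^2$. We must show that $\theta=O(1/j+\tau)$. Put $K_I(x,x')=\sum_{i\in I}\mu_ia_i(x)a_i(x')$ and $z=\|K_I\|_{2j}$. We bound $z$ from both sides.

By~\eqref{eq:basic} we have $|K_I|\le Bq^{-1/j}$. The kernels $K_I^{2j-1}$ and $K-K_I$ are positive semidefinite. Together with~\eqref{eq:gram}, this gives
\begin{align*}
z^{2j}\le\E\,K_I^{2j-1}K
&\le Az^{2j-1}+(\ell-1)!\,q^4\cdot\frac Aq\cdot(Bq^{-1/j})^{2j-1}\\
&\le Az^{2j-1}+(\ell-1)!\,AB^{2j-1}.
\end{align*}
Hence $z\le\max\{B,A+(\ell-1)!\,A\}=O(1)$, uniformly in $j$.

For $\bi=(i_1,\dots,i_j)\in I^j$ write $\mu_\bi=\prod_t\mu_{i_t}$ and $a_\bi=\prod_ta_{i_t}$. Let $\pi(\bi)$ be the number of distinct rearrangements of $\bi$. Keeping only the terms in which $\bi'$ is a rearrangement of $\bi$, we get
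\[
z^{2j}=\sum_{\bi,\bi'\in I^j}\mu_\bi\mu_{\bi'}(\E\,a_\bi a_{\bi'})^2\ge\sum_{\bi\in I^j}\pi(\bi)\mu_\bi^2(\E\,a_\bi^2)^2.
\]
Jensen's inequality gives $\sum_\bi\mu_\bi^2\,\E\,a_\bi^2=\E\big(\sum_{i\in I}\mu_i^2a_i^2\big)^j\ge\theta^j$. By Cauchy--Schwarz, therefore,
\[
\theta^{2j}\le z^{2j}\sum_{\bi\in I^j}\frac{\mu_\bi^2}{\pi(\bi)}=\frac{z^{2j}}{j!}\sum_{\bi\in I^j}\mu_\bi^2\prod_{i\in I}c_i(\bi)!,
\]
where $c_i(\bi)$ is the multiplicity of $i$ in $\bi$. Appending $i$ to a tuple of length $t$ multiplies its term in the last sum by $\mu_i^2(c_i+1)$, and $\sum_{i\in I}\mu_i^2(c_i+1)\le\theta+t\tau^2$. So that sum is at most $(\theta+j\tau^2)^j$. Since $j!\ge(j/3)^j$, we obtain $\theta^2\le3z^2(\theta/j+\tau^2)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
For all $\rho,\tau\in(0,1]$ we have
\[
\sigma(\tau)^8=O\Big(\sigma(\rho)+\frac{\tau^2+1/(qn)}{\rho}\Big).
\]
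\end{lemma}

\begin{proof}
Let $R(x,y)=\sum_{\mu_i\le\tau}\lambda_i^3a_i(x)b_i(y)$. Then $\E fR=\sigma(\tau)$ and $\E R^2\le B\tau$. As $|f|\le\nu=f+2$ and $\E\nu=O(1)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:R}
\sigma(\tau)^2\le\E\nu\cdot\E\,\nu R^2=O\big(|\E fR^2|+\tau\big).
\end{equation}

We factorise the kernel $R^2$. Consider the Euclidean vectors
\[
\mathbf a(x)=\big(\lambda_ia_i(x)\big)_i\qquad\text{and}\qquad\mathbf b(y)=\big(1_{\mu_i\le\tau}\,\mu_ib_i(y)\big)_i,
\]
so that $R(x,y)=\langle\mathbf a(x),\mathbf b(y)\rangle$. Define operators $\Phi$ on $L^2(V^{\ell-1})$ and $\Psi$ on $L^2(V)$, with values in the same Euclidean space, by
\[
\Phi u=\E_x\,u(x)\,\mathbf a(x)\otimes\mathbf a(x)\qquad\text{and}\qquad\Psi u=\E_y\,u(y)\,\mathbf b(y)\otimes\mathbf b(y).
\]
The operators $\Phi^*\Psi$, $\Phi^*\Phi$ and $\Psi^*\Psi$ have kernels $R^2$, $K^2$ and $P^2$, respectively, where
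\[
P(y,y')=\sum_{\mu_i\le\tau}\mu_i^2b_i(y)b_i(y').
\]
By~\eqref{eq:basic} we have $P(y,y)\le B$ and $\E P^2\le B\tau^2$. Moreover,
\[
\|\Phi\|_{S_4}^4=\E K^4\le B\qquad\text{and}\qquad\|\Psi\|_{S_2}^2=\E_yP(y,y)^2\le B^2.
\]
Thus every kernel $w$ satisfies
\begin{equation}\label{eq:dual}
|\E\,wR^2|=|\tr(\Phi^*\Psi w^*)|=O\big(\|\Psi w^*\|_{S_{4/3}}\big).
\end{equation}

For $w=f-f_\rho$ we have $\|\Psi w^*\|_{S_{4/3}}\le\|\Psi\|_{S_2}\|w\|_{S_4}=O(\sigma(\rho)^{1/4})$.

For $w=f_\rho$ we interpolate between $S_1$ and $S_2$. Since $\sum_{\mu_i>\rho}\mu_i\le B/\rho$,
\[
\|\Psi f_\rho^*\|_{S_1}\le\|\Psi\|_{S_2}\|f_\rho\|_{S_2}=O(\rho^{-1/2}).
\]
Since $L-L_{f_\rho}$ and $P^2$ are positive semidefinite,~\eqref{eq:gram} gives
\[
\|\Psi f_\rho^*\|_{S_2}^2=\E\,L_{f_\rho}P^2\le\E\,LP^2\le A\,\E P^2+\frac{AB^2}{qn}=O\Big(\tau^2+\frac1{qn}\Big).
\]
Hence
\[
\|\Psi f_\rho^*\|_{S_{4/3}}^4\le\|\Psi f_\rho^*\|_{S_1}^2\|\Psi f_\rho^*\|_{S_2}^2=O\Big(\frac{\tau^2+1/(qn)}\rho\Big).
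\]
Insert the two estimates into~\eqref{eq:dual} and~\eqref{eq:R}, and note that $\tau^4\le\tau^2/\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Suppose that the lemma fails. Then there is a sequence of $\ell$-graphs, with parameters $n$, $q$ and $\tau$, along which $\tau\to0$, $q^2n\to\infty$ and $\sigma(\tau)>\xi$. By~\eqref{eq:basic} we have $\sigma(\rho)\le A\rho/q$ for every $\rho$. In particular $q\to0$.

Let $\theta=\max\{(q^2n)^{-1/2},q^{1/6}\}$, which tends to $0$. Then $\sigma(\theta q)\le A\theta$, and Lemma~\ref{lem:step} with $\rho=\theta q$ gives
\[
\sigma(q^{2/3})^8=O\Big(\theta+\frac{q^{1/3}}\theta+\frac1{\theta q^2n}\Big)=O(\theta)\to0.
\]
If $\sigma(q^c)\to0$ for a fixed $0<c\le2/3$, then Lemma~\ref{lem:step} with $\rho=q^c$ gives
\[
\sigma(q^{2c/3})^8=O\Big(\sigma(q^c)+q^{c/3}+\frac1{q^2n}\Big)\to0.
\]
By induction and the monotonicity of $\sigma$, we have $\sigma(q^{1/j})\to0$ for every fixed $j$. Lemma~\ref{lem:welch} now yields $\xi=O(1/j)$ for every $j$, a contradiction.
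\end{proof}

\subsection{Jumbledness controls connectors}

This subsection is needed only for Theorem~\ref{thm:host}. We begin with a general inequality.

\begin{lemma}\label{lem:S3}
For every kernel $w$ between finite weighted sets and every even $s\ge2$,
\[
\|w\|_{S_3}^3\le\|w\|_1^{1-1/s}\,\|w\|_\infty^{1/s}\,\|K_w\|_s^{1/2}\,\|L_w\|_s^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $w=\sum_i\lambda_ia_i(x)b_i(y)$ and put $P=\sum_i\lambda_i^2a_i(x)b_i(y)$. By H\"older's inequality,
\[
\|w\|_{S_3}^3=\int wP\le\|w\|_1^{1-1/s}\|w\|_\infty^{1/s}\|P\|_s.
\]
Using the product notation from the proof of Lemma~\ref{lem:welch} for $s$-tuples $\bi$, we have
\[
\int P^s=\sum_\bi\lambda_\bi^2\int a_\bi\int b_\bi,\qquad
\int K_w^s=\sum_\bi\lambda_\bi^2\Big(\int a_\bi\Big)^2,\qquad
\int L_w^s=\sum_\bi\lambda_\bi^2\Big(\int b_\bi\Big)^2.
\]
Cauchy--Schwarz gives $\|P\|_s^2\le\|K_w\|_s\|L_w\|_s$.
\end{proof}

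For the rest of the subsection we assume the hypotheses of Theorem~\ref{thm:host}, with
\[
s=2\lceil2k^2/\zeta\rceil\qquad\text{and}\qquad D=\max\{d,\,2k^2(s+1)\}.
\]
Define $h\colon V^{\ell-1}\times V\to\R$ as follows. If the entries of $x$ are distinct and form the set $S$, let $h(x,y)=p^{-1}1_{N_\Gamma(S)}(y)-1$. Otherwise let $h(x,y)=0$. Since $G\subset\Gamma$ and $q\ge\alpha p$,
\begin{equation}\label{eq:major}
\nu\le(2+h)/\alpha.
\end{equation}
Discrepancy controls the operator norm up to logarithmic factors (compare~\cite{BL}). We need the following consequence.

\begin{lemma}\label{lem:h}
We have $\|h\|_{S_3}^3=O(\delta^{1/2}p^{\zeta/2})$.
\end{lemma}

\begin{proof}
We may regard $h$ as a kernel on $\binom V{\ell-1}\times V$, since this multiplies all singular values by a factor of at least $1$. Put $\gamma=\delta p^{1+\zeta}$ and $T=1/(\gamma p)$. Jumbledness gives
\begin{equation}\label{eq:jumb}
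\big|\E\,h(x,y)1_X(x)1_Y(y)\big|=O(\gamma)\,\|1_X\|_2\|1_Y\|_2
\end{equation}
for all $X$ and $Y$. In particular $\E|h|\le\E h+2=O(1)$. As $|h|\le1/p$, we get $\|h\|_{S_2}^2=O(1/p)$.

Let $u$ and $u'$ be nonnegative functions of $L^2$-norm $1$ on the two sides. The parts of $u$ and $u'$ that exceed $T$ have $L^1$-norm at most $1/T$, so they contribute $O(\gamma)$ to $\E\,h(x,y)u(x)u'(y)$. Write $\min\{u,T\}=\int_0^T1_{u>t}\,dt$, and likewise for $u'$. By Chebyshev's inequality, $\int_0^T\|1_{u>t}\|_2\,dt\le1+\log T$. Thus~\eqref{eq:jumb} bounds the remaining contribution by $O(\gamma\log^2T)$.

Splitting arbitrary functions into positive and negative parts, we see that $h$ has operator norm $O(\gamma\log^2T)$. Hence $\|h\|_{S_3}^3=O(\delta p^\zeta\log^2T)=O(\delta^{1/2}p^{\zeta/2})$.
\end{proof}

Let $v\in V(H)$, and suppose that each edge $e\ni v$, with its vertices in a fixed order, carries a function $w_e\colon V^\ell\to\R$. For a map $\phi\colon V(H)\setminus\{v\}\to V$ put
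\begin{equation}\label{eq:kappa}
\kappa(\phi)=\E_y\prod_{e\ni v}w_e(\phi_y(e)),
\end{equation}
where $\phi_y$ extends $\phi$ by $v\mapsto y$.

\begin{lemma}\label{lem:host}
If $M\ge1$ and $|w_e|\le M\nu$ for all $e\ni v$, then
\[
\E_\phi\,\kappa(\phi)^2\prod_{e\not\ni v}\nu(\phi(e))=O\big(\E\kappa^2+M^{2d}\delta^{1/6}\big).
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $M=1$. Since $\kappa^2\ge0$, we can use~\eqref{eq:major} to remove the factors $\nu$ one at a time. So it suffices to show that
\begin{equation}\label{eq:goal}
\E_\phi\,h(\phi(e))\,\kappa(\phi)^2\prod_{e'\in F}\nu(\phi(e'))=O(\delta^{1/6})
\end{equation}
for every edge $e\not\ni v$ and every set $F$ of other edges avoiding $v$.

Expanding $\kappa^2$ introduces a second copy $v'$ of $v$. Let $J$ be the $\ell$-graph on $V(H)\cup\{v'\}$ consisting of $F$, the edges through $v$, and their copies through $v'$. Each $e'\in E(J)$ carries a weight $w_{e'}$ with $|w_{e'}|\le\nu$. By the linearity of $H$, the hypergraph $J$ has the following properties.
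\begin{enumerate}[label=\upshape(\alph*)]
\item It has at most $k^2$ edges, and each of them meets $e$ in at most one vertex.
\item Each vertex of $e$ lies in at most $d$ edges of $J$.
\item If $V(J)$ is ordered with $e$ first and $v,v'$ last, then each vertex is the last vertex of at most $d$ edges of $J$.
\end{enumerate}

Describe a map $V(J)\to V$ by the image $(x,y)\in V^{\ell-1}\times V$ of $e$ and the restriction $z\in Z=V^{V(J)\setminus e}$. Give $z$ the weight $|Z|^{-1}\prod\nu(z(e'))$, where the product is over the edges $e'$ of $J$ disjoint from $e$. Let $\Phi_2(z,y)$ be the product of the weights of the edges of $J$ that contain the last vertex of $e$. Let $\Phi_1(z,x)$ be the product of the weights of the other edges that meet $e$, multiplied by the product of $w_{e'}/\nu$ over the edges disjoint from $e$. These kernels are well defined by~(a), and the left side of~\eqref{eq:goal} equals $\tr(h^*\Phi_1^*\Phi_2)$.

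We apply Lemma~\ref{lem:S3} to $\Phi=\Phi_1$ and to $\Phi=\Phi_2$. Clearly $\|\Phi\|_\infty=O(q^{-k^2})$. Every integrand below is bounded by a product of at most $2k^2$ values of $\nu$. So non-injective maps contribute $O(q^{-2k^2}/n)=O(1)$ to each integral. By Lemma~\ref{lem:ext} and~(c), the total weight of $Z$ and the norm $\|\Phi\|_1$ are $O(1)$.

Call a pair of arguments of $K_\Phi$ or $L_\Phi$ \emph{generic} if all the vertices appearing in it are distinct. At a generic pair, $L_\Phi$ is $O(1)$ by Lemma~\ref{lem:ext} with $r=2d$, because duplicating vertices of $e$ at most doubles the bound in~(c). At a generic pair $(z,z')$, the kernel $|K_\Phi|$ is at most a product of averages over single vertices of $e$. By~(b), each of these has the form~\eqref{eq:bdd} with $r\le2d$, so $K_\Phi(z,z')=O(1)$.

The non-generic pairs have total weight $O(q^{-2k^2}/n)$, and on them both kernels are $O(q^{-2k^2})$. Since $n\ge q^{-2k^2(s+1)}$, it follows that $\|K_\Phi\|_s$ and $\|L_\Phi\|_s$ are $O(1)$. Lemma~\ref{lem:S3} therefore gives
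\[
\|\Phi\|_{S_3}^3=O(q^{-k^2/s})=O(p^{-\zeta/4}).
\]
Together with Lemma~\ref{lem:h}, this yields
\[
|\tr(h^*\Phi_1^*\Phi_2)|\le\|h\|_{S_3}\|\Phi_1\|_{S_3}\|\Phi_2\|_{S_3}=O(\delta^{1/6}).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:host}]
In both theorems $q^dn\ge1/\delta$ and~\eqref{eq:range} holds. List the edges of $H$ as $e_1,\dots,e_m$ and choose $v_i\in e_i$. For Theorem~\ref{thm:main} do this as in the definition of reducibility, and for Theorem~\ref{thm:host} do it arbitrarily. Order each $e_i$ so that $v_i$ comes last. For $w_1,\dots,w_m\colon V^\ell\to\R$ let
\[
t(w_1,\dots,w_m)=n^{-k}\sum_\phi\prod_{j=1}^mw_j(\phi(e_j)),
\]
where $\phi$ runs over the injections $V(H)\to V$. We must show that $|t(\psi,\dots,\psi)-1|<\eps$.

We shall choose constants $\tau_1,\dots,\tau_m$ in this order, and $\delta$ after all of them. Put
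\[
g_j=1+f_{\tau_j}\qquad\text{and}\qquad t_i=t(g_1,\dots,g_i,\psi,\dots,\psi).
\]
By Lemma~\ref{lem:head} there are constants $1\le M_1\le\dots\le M_{m+1}$ such that $\|g_j\|_\infty\le M_i$ for $j<i$, and $M_i$ does not depend on $\tau_i,\dots,\tau_m$ or on $\delta$.

\smallskip
\noindent\textbf{Replacing one edge.}
Fix $i$ and let $v=v_i$. We have $t_{i-1}-t_i=t(w_1,\dots,w_m)$, where
\[
w_j=g_j\ \ (j<i),\qquad w_i=\psi-g_i=f-f_{\tau_i},\qquad w_j=\psi\ \ (j>i).
\]
Thus $|w_j|\le M_i\nu$ for $j\ne i$, and $|w_i|\le M_{i+1}\nu$. Define $\kappa$ by~\eqref{eq:kappa} with these weights.

For $e_j\ni v$, regard $w_j$ as a kernel whose second argument is the image of $v$. Since $H$ is linear, the sets $e_j\setminus\{v\}$ with $e_j\ni v$ are pairwise disjoint. Hence
\[
\E\kappa^2=\E_{y,y'}\prod_{e_j\ni v}L_{w_j}(y,y').
\]
We have $\|L_{w_i}\|_1\le\|L_{w_i}\|_2=\sigma(\tau_i)^{1/2}$. Apply~\eqref{eq:gram} to the other factors when $y\ne y'$, and to all factors when $y=y'$. This gives
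\begin{equation}\label{eq:kappa2}
\E\kappa^2\le(AM_i^2)^d\sigma(\tau_i)^{1/2}+\frac{(AM_{i+1}^2)^d}{q^dn}
=O\big(M_i^{2d}\sigma(\tau_i)^{1/2}+M_{i+1}^{2d}\delta\big).
\end{equation}

In the next sums $\phi$ runs over the injections $V(H)\setminus\{v\}\to V$. Put
\[
W(\phi)=n^{1-k}\prod_{j>i,\ v\notin e_j}\nu(\phi(e_j))\qquad\text{and}\qquad S=\sum_\phi W(\phi)\kappa(\phi)^2.
\]
Lemma~\ref{lem:ext} with $R=\emptyset$ gives $\sum_\phi W(\phi)=O(1)$. Discarding from~\eqref{eq:kappa} the vertices $y$ in the image of $\phi$ changes $\kappa(\phi)$ by at most $k(2M_{i+1}/q)^d/n=O(M_{i+1}^d\delta)$. So Cauchy--Schwarz gives
\begin{equation}\label{eq:diff}
|t_{i-1}-t_i|\le M_i^m\sum_\phi W(\phi)\big(|\kappa(\phi)|+O(M_{i+1}^d\delta)\big)
=O\big(M_i^m(S^{1/2}+M_{i+1}^d\delta)\big).
\end{equation}

The two proofs differ only in the bound on $S$. In Theorem~\ref{thm:main}, $\kappa(\phi)$ depends only on the restriction of $\phi$ to $N_H(v)$, and this set contains no $e_j$ with $j>i$. Lemma~\ref{lem:ext} with $R=N_H(v)$ then gives $S=O(\E\kappa^2)$. In Theorem~\ref{thm:host}, Lemma~\ref{lem:host} and $\nu\ge1$ give $S=O(\E\kappa^2+M_{i+1}^{2d}\delta^{1/6})$. In either case,~\eqref{eq:kappa2} and~\eqref{eq:diff} yield
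\begin{equation}\label{eq:final}
|t_{i-1}-t_i|=O\big(M_i^{m+d}\sigma(\tau_i)^{1/4}\big)+O\big(M_{i+1}^{m+d}\delta^{1/12}\big).
\end{equation}

Since $M_i$ does not depend on $\tau_i$, Lemma~\ref{lem:tail} lets us choose $\tau_i$ so that the first term in~\eqref{eq:final} is at most $\eps/(4m)$ whenever $\delta\le\tau_i$. Once all the $\tau_i$ are fixed, we take $\delta$ so small that each second term is also at most $\eps/(4m)$. Then $|t_0-t_m|\le\eps/2$.

\smallskip
\noindent\textbf{The dense count.}
All weights in $t_m$ are bounded by $M=M_{m+1}$. So including the non-injective maps changes $t_m$ by $O(M^m/n)$. After doing so, replace $g_1,\dots,g_m$ by $1$ in turn.

When $g_j$ is replaced, fix the images of the vertices outside $e_j$. By linearity, each other factor then depends on at most one of the remaining variables. So the replacement changes the average by at most $M^m\|f_{\tau_j}\|_\square$. By Lemmas~\ref{lem:cut} and~\ref{lem:head}, and since $1/n\le\delta$,
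\[
|t_m-1|=O\big(M^m\delta\max_j\tau_j^{-2}\big).
\]
This is less than $\eps/2$ for small $\delta$, and so $|t_0-1|<\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection*{Codegrees}
Lemma~\ref{lem:tail} also recovers, without a host, the intermediate conclusion of~\cite{KMST2} that almost all degrees and codegrees are correct. Let $\ell\ge3$ and $q^2n\to\infty$, and suppose that $G$ satisfies $\BDD(2,C,q)$ and $\calq'(\eta,\delta,q)$ with $\delta\to0$.

Every subset of $V$ or of $\binom V{\ell-1}$ is a signed sum of $O(1)$ sets of density at least $\eta$. Hence $\E f(x,y)u(x)u'(y)\to0$ uniformly over $|u|,|u'|\le1$. By~\eqref{eq:basic} we have $|a_1|,|b_1|\le B^{1/2}/\mu_1$, so $\mu_1\to0$. Lemma~\ref{lem:tail} now gives $\E K^2=\sum_i\mu_i^2\to0$, and also $\E_x(\E_yf(x,y))^2\le\mu_1\to0$. Thus $|N_G(S)|=(1+o(1))qn$ and $|N_G(S)\cap N_G(S')|=(1+o(1))q^2n$ for almost all $S$ and $S'$. Under $\calq'$ one may therefore also apply the counting theorem of~\cite{KMST1}, in which $d$ is replaced by a degeneracy parameter that can be smaller than the maximum degree.

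\subsection*{Triangles}
For graphs, one can drop neither reducibility from Theorem~\ref{thm:main} nor the host from Theorem~\ref{thm:host}. This follows by sampling from a construction of Sah, Sawhney, Tidor and Zhao~\cite{SSTZ}.

\begin{proposition}
For all positive integers $d$ and $D$ there are a constant $C$ and a sequence of $n$-vertex graphs $G$ with $q^Dn\to\infty$ that satisfy $\BDD(d,C,q)$, satisfy $\calq(\eta,o(1),q)$ for every fixed $\eta$, and have $|\Emb(K_3,G)|=(1/\mathrm e+o(1))q^3n^3$.
\end{proposition}

\begin{proof}
Join two words in $[N]^{N^2}$ if they differ in every coordinate, and let $q=(1-1/N)^{N^2}$, so that $q=\Theta(\mathrm e^{-N})$. It is shown in~\cite{SSTZ} that, as $N\to\infty$, the homomorphism density of any fixed graph $F$ in this graph, divided by $q^{|E(F)|}$, tends to $\mathrm e^{-\triangle(F)}$. Here $\triangle(F)$ is the number of triangles in $F$.

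Let $G$ be spanned by $n=\lceil q^{-(d+D+9)}\rceil$ independent random words. If $F$ has at most four edges, its normalised density in $G$ has variance $O(q^{-8}/n)$, and its mean is within $O(q^{-4}/n)$ of the normalised density above. So it converges in probability to the same limit. This gives the triangle count. Applied to the subgraphs of $C_4$, it also gives $\|f\|_\square\le\|f\|_{S_4}\to0$, and hence $\calq$.

Two random words agree in at least $aN$ coordinates with probability at most $(\mathrm e/a)^{aN}$, which is $o(n^{-2})$ for a large constant $a$. Consider $r\le d$ words, no two of which agree that often, and let $t_j$ be the number of symbols they use in coordinate $j$. Then $\sum_jt_j\ge rN^2-ad^2N$. So a random word is adjacent to all of them with probability
\[
\prod_j(1-t_j/N)\le(1-1/N)^{\sum_jt_j}\le4^{ad^2}q^r.
\]
Since $q^dn\gg\log n$, Chernoff's inequality and the union bound show that $\BDD(d,C,q)$ holds with high probability for a suitable $C$.
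\end{proof}

\subsection*{Open problems}
For $\ell\ge3$ we have neither proved nor disproved that Theorem~\ref{thm:main} holds for \emph{every} linear $\ell$-graph. The smallest linear $3$-graph that is not reducible is the Fano plane. Theorem~\ref{thm:host} covers such hypergraphs, but it asks for more than Theorem~\ref{thm:old} does: the host must be more jumbled by a factor $p^\zeta$, and the density must be higher. We do not know whether one can take $\zeta=0$.

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem{Bh} R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{BL} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem{BR} B.~Bollob\'as and O.~Riordan, \emph{Metrics for sparse graphs}, Surveys in Combinatorics 2009, Cambridge Univ. Press, 2009, 211--287.

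\bibitem{CG} F.~Chung and R.~Graham, \emph{Sparse quasi-random graphs}, Combinatorica \textbf{22} (2002), 217--244.

\bibitem{CFSZ} D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao, \emph{Which graphs can be counted in $C_4$-free graphs?}, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2106.03261.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, \emph{Extremal results in sparse pseudorandom graphs}, Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{KMST1} Y.~Kohayakawa, G.~O.~Mota, M.~Schacht and A.~Taraz, \emph{Counting results for sparse pseudorandom hypergraphs I}, European J. Combin. \textbf{65} (2017); arXiv:1602.08782.

\bibitem{KMST2} Y.~Kohayakawa, G.~O.~Mota, M.~Schacht and A.~Taraz, \emph{Counting results for sparse pseudorandom hypergraphs II}, European J. Combin. \textbf{65} (2017); arXiv:1602.08784.

\bibitem{KNRS} Y.~Kohayakawa, B.~Nagle, V.~R\"odl and M.~Schacht, \emph{Weak hypergraph regularity and linear hypergraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 151--160.

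\bibitem{KRS} Y.~Kohayakawa, V.~R\"odl and P.~Sissokho, \emph{Embedding graphs with bounded degree in sparse pseudorandom graphs}, Israel J. Math. \textbf{139} (2004), 93--137.

\bibitem{Pa} A.~Pascadi, \emph{The sparse regularity method with Schatten norms and entropy}, arXiv:2305.08567.

\bibitem{Ro} V.~R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

\bibitem{SSTZ} A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao, \emph{A counterexample to the Bollob\'as--Riordan conjectures on sparse graph limits}, Combin. Probab. Comput. \textbf{30} (2021); arXiv:2003.05272.

\bibitem{We} L.~R.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
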